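# Realizability triposes from a single implication: a short proof of Frey's characterization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frey proved that a tripos is a relative realizability tripos if and only if it has enough ∃-prime predicates and these have finite meets and a discrete generic predicate. We give a direct proof. The realizers of a single implication form a universal partial function, and two inductive rules turn this function into a partial combinatory algebra in the strict sense. The proof uses neither universal quantification nor the generic predicate of the tripos, so it gives a stronger theorem. We also give a short proof of Frey's relational completeness criterion, although the characterization no longer depends on it.

## 1. The theorem

We use the definitions of [4] and, as there, the axiom of choice.

An *indexed preorder* $P$ is a pseudofunctor from $\mathsf{Set}^{\mathrm{op}}$ to preorders. We write $u^*$ for reindexing along $u$. Having *finite meets* or *implication* includes their preservation by reindexing. Having $\exists$ (or $\forall$) means that every $u^*$ has a left (or right) adjoint, subject to the Beck–Chevalley condition. An *equivalence* is a family of equivalences of fibres that commutes with reindexing up to isomorphism.

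A predicate $\delta\in P(A)$ is

- *generic* if every predicate is isomorphic to a reindexing of $\delta$;
- *discrete* if, whenever $u^*\varphi\le y^*\delta$ with $u:K\to J$ surjective, $\varphi\in P(J)$ and $y:K\to A$, the function $y$ factors through $u$.

A *tripos* is an indexed preorder with finite meets, implication, $\forall$ and a generic predicate. Every tripos has $\exists$ [6].

Suppose $P$ has $\exists$. A predicate $\pi$ is *prime* if, whenever $u^*\pi\le\exists_v\varphi$, there is a section $w$ of $v$ with $u^*\pi\le w^*\varphi$. The primes form an indexed sub-preorder $\mathrm{prim}(P)$. There are *enough* primes if every predicate is isomorphic to some $\exists_u\pi$ with $\pi$ prime.

A *relative partial combinatory algebra* (relative PCA) is a set $A$ with a partial binary application and a subset $A_\#$. The subset must be closed under defined applications and contain elements $\mathsf k,\mathsf s$ such that, for all $a,b,c\in A$,
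$$\mathsf kab=a,\qquad \mathsf sab\text{ is defined},\qquad \mathsf sabc\simeq ac(bc).$$
Application associates to the left. The sign $\simeq$ means that if either side is defined, then both are and they are equal. The signs $=$ and $\in$ assert definedness. In a *weak* relative PCA, the last equation is required only when its right side is defined.

The associated *relative realizability tripos* has fibres $(\mathcal PA)^I$ and reindexing by precomposition. Here $\alpha\le\beta$ if some $e\in A_\#$, called a *realizer*, satisfies $ea\in\beta(i)$ for all $i\in I$ and $a\in\alpha(i)$.

**Theorem 1.** *Let $P$ be an indexed preorder with finite meets, implication and $\exists$. The following are equivalent.*

1. *$P$ is equivalent to the relative realizability tripos of a relative PCA.*
2. *$P$ has enough primes, and $\mathrm{prim}(P)$ has finite meets and a discrete generic predicate.*

## 2. Previous work and what is new

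For triposes $P$, Theorem 1 is due to Frey [4, Theorem 9.5], building on his thesis [2] and on Hofstra [5]. Existential completions have also been studied in [7, 8], but Frey's is the only proof of this characterization that I know. Its hard direction has five stages.

1. Represent $\mathrm{prim}(P)$ by a cartesian discrete uniform preorder.
2. Identify $P$ with the existential completion of that uniform preorder, using a universal property.
3. Use $\forall$ along the membership relation of $\mathcal P(A\times A)$ to derive an s-m-n property, called relational completeness [4, Theorem 6.5].
4. Obtain a weak PCA by induction on polynomials and iterated currying [3, Lemma 2.14].
5. Replace it by a PCA, using the strictification theorem that Faber and van Oosten obtained in their study of type-2 functionals [1].

Stages 4 and 5 quote non-relative results, and their relative versions are left to the reader.

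The proof below has two new steps.

- **One implication replaces stage 3** (Lemma 3). We need only a universal function, with no s-m-n property. Discreteness forces its indices to be constant, so no universal quantifier is needed.
- **Two inductive rules replace stages 4 and 5** (Lemma 4). We take the equation for $\mathsf s$ as a defining rule of application. The resulting operation is computable because it is a restriction of a computable one. This requires no induction on polynomials, recursion theorem or separate strictification theorem.

As a result, $\forall$ and a generic predicate for $P$ disappear from the hypotheses.

The other ingredients are known. Lemmas 1 and 2 prove directly the part of stages 1 and 2 that we need. Reading entailments as partial functions is Frey's idea [3], and extracting application from the logical structure goes back to [5, 2]. Storing parameters next to an index is the classical way to get an s-m-n property from a universal function. The easy direction, in Section 4, is essentially the argument of [4].

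## 3. Proof that (2) implies (1)

Let $\delta\in P(A)$ be a discrete generic predicate of $\mathrm{prim}(P)$. For $x=(x_1,\dots,x_n):I\to A^n$ with $n\ge0$, put
$$\delta(x)=x_1^*\delta\wedge\dots\wedge x_n^*\delta .$$
For $\alpha:I\to\mathcal PA$, let $p$ and $q$ be the two projections of $\Sigma\alpha=\{(i,a):a\in\alpha(i)\}$, and put
$$[\alpha]=\exists_p\,\delta(q)\in P(I).$$
Beck–Chevalley gives $u^*[\alpha]\cong[\alpha u]$. We will show that $\alpha\mapsto[\alpha]$ is the required equivalence. We start with three observations.

**(a)** *If $u$ is surjective, then $u^*$ reflects the order, and hence $\exists_uu^*\varphi\cong\varphi$.* This holds because $u$ has a section.

**(b)** *Every $\delta(x)$ is prime.* Let $\mu$ be the meet of the $x_k^*\delta$ in $\mathrm{prim}(P)$, so that $\mu\le\delta(x)$. Write $\delta(x)\cong\exists_u\pi$ with $\pi$ prime. Then $\pi\le u^*x_k^*\delta$ for all $k$. Hence $\pi\le u^*\mu$, and so $\delta(x)\le\mu$.

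**(c)** *Every predicate is isomorphic to some $[\alpha]$.* By hypothesis it is isomorphic to $\exists_u\delta(x)$ for some $u:J\to I$ and $x:J\to A$. Put $\alpha(i)=\{x(j):u(j)=i\}$ and apply (a) to the surjection $(u,x):J\to\Sigma\alpha$.

### Computable functions

Call a relation $f\subseteq A^n\times A$ *computable* if $\delta(x)\le\delta(y)$ in $P(f)$, where $x$ and $y$ are its projections. By (a), arbitrary functions $x:I\to A^n$ and $y:I\to A$ satisfy
$$\delta(x)\le\delta(y)\iff\{(x(i),y(i)):i\in I\}\text{ is computable}.\tag{3.1}$$
Let $A_\#=\{e\in A:\top\le\delta(e)\text{ in }P(1)\}$ be the set of computable constants.

**Lemma 1.** *Computable relations are partial functions. They include the projections and are closed under composition and under restriction to arbitrary subsets. For each $n\ge0$ there is a total computable injection $\langle-\rangle:A^n\to A$ whose partial inverse has computable components.*

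*Proof.* Let $f$ be computable, let $j:J\hookrightarrow A^n$ be its domain, and let $u:f\to J$ be the projection. Then $u$ is surjective, $u^*\delta(j)\le\delta(y)$, and $\delta(j)$ is prime by (b). By discreteness, $y$ factors through $u$. Thus $f$ is single-valued.

Projections are computable because $\delta(x)\le\delta(x_k)$. Restriction is reindexing along an inclusion. Over the domain of a composite $g(f_1,\dots,f_m)$ we have
$$\delta(x)\le\delta(f_1(x),\dots,f_m(x))\le\delta\big(g(f_1(x),\dots,f_m(x))\big),$$
so the composite is computable.

By (b) and genericity, there is a function $\langle-\rangle:A^n\to A$ with $\delta(x)\cong\delta(\langle x\rangle)$ over $A^n$. By (3.1), its graph and the relations $\{(\langle x\rangle,x_k):x\in A^n\}$ are computable. The latter are therefore single-valued, so $\langle-\rangle$ is injective. ∎

The nullary cases of the lemma show that $A_\#$ is nonempty and closed under computable functions, and that constant functions with value in $A_\#$ are computable.

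**Lemma 2.** *Let $x:I\to A^n$ and $\beta:I\to\mathcal PA$. Then $\delta(x)\le[\beta]$ if and only if some computable $f$ satisfies $f(x(i))\in\beta(i)$ for all $i$.*

*Proof.* If $\delta(x)\le[\beta]$, primality gives $y:I\to A$ with $y(i)\in\beta(i)$ for all $i$ and $\delta(x)\le\delta(y)$. Then (3.1) supplies $f$.

Conversely, given $f$, put $y=fx$, so that $\delta(x)\le\delta(y)$. Reindexing the unit $\delta(q)\le p^*[\beta]$ along $i\mapsto(i,y(i))$ gives $\delta(y)\le[\beta]$. ∎

By adjunction, $[\alpha]\le[\beta]$ means $\delta(q)\le[\beta p]$ over $\Sigma\alpha$. So Lemma 2 gives
$$[\alpha]\le[\beta]\iff\text{some computable }f\text{ has }f(a)\in\beta(i)\text{ for all }i\text{ and }a\in\alpha(i).\tag{3.2}$$

### A universal function

**Lemma 3.** *There is a computable $U:A^4\rightharpoonup A$ such that every computable $f:A^3\rightharpoonup A$ is a restriction of $U(e,-)$ for some $e\in A_\#$.*

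We call such an $e$ an *index* of $f$.

*Proof.* Let $x$ and $y$ be the projections of $A^3\times A$. By (c), choose $\gamma:A^3\times A\to\mathcal PA$ with
$$[\gamma]\cong\big(\delta(x)\Rightarrow\delta(y)\big),$$
and put $U=\{(e,x,y):e\in\gamma(x,y)\}$. This is $\Sigma\gamma$ with its coordinates reordered. Over it, the unit of $\exists$ reads $\delta(e)\le(\delta(x)\Rightarrow\delta(y))$. Hence $\delta(e,x)\le\delta(y)$, so $U$ is computable.

If $f$ is computable, then $\top\le(\delta(x)\Rightarrow\delta(y))$ over $f$, that is, $\top\le[\gamma|_f]$. For nonempty $f$, Lemma 2 with $n=0$ gives a single $e\in A_\#$ that lies in $\gamma(x,y)$ for all $(x,y)\in f$. This $e$ is an index. For empty $f$, any $e\in A_\#$ is an index. ∎

### The combinatory algebra

**Lemma 4.** *There is a computable application $\cdot$ such that $(A,\cdot,A_\#)$ is a relative PCA and every computable $h:A\rightharpoonup A$ is a restriction of $c\mapsto \hat h\cdot c$ for some $\hat h\in A_\#$.*

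*Proof.* If $A$ is a singleton, take the total application. Otherwise, choose indices $0,1\in A_\#$ of the first two projections $A^3\to A$. They are necessarily distinct.

Define a computable operation $*$ by
$$\langle t,e,a,b\rangle*c\simeq U(e,a,b,c),$$
undefined when the left argument is not the code of a quadruple. Let $\sigma$ be an index of $(a,b,c)\mapsto(a*c)*(b*c)$, and put $S(a,b)=\langle1,\sigma,a,b\rangle$. The function $S$ is total and computable.

Let "$z\cdot c=d$" be the least ternary relation closed under the following rules.

- **Rule 0.** If $U(e,a,b,c)=d$, then $\langle0,e,a,b\rangle\cdot c=d$.
- **Rule 1.** If $a\cdot c=a'$, $\;b\cdot c=b'$ and $a'\cdot b'=d$, then $S(a,b)\cdot c=d$.

The graph of $*$ is closed under Rule 0 by definition, and under Rule 1 by the choice of $\sigma$. So $\cdot$ is a restriction of $*$. It is therefore a computable partial function, and $A_\#$ is closed under it.

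Coding is injective and $0\ne1$. Hence $S(a,b)\cdot c=d$ can be derived only by Rule 1, with the same $a$ and $b$. This gives
$$S(a,b)\cdot c\simeq(a\cdot c)\cdot(b\cdot c).\tag{3.3}$$

Given a computable binary $f$, let $e$ be an index of $(a,b,c)\mapsto f(a,c)$, and put $f'(a)=\langle0,e,a,a\rangle$. Then $f'$ is total and computable. By Rule 0, $f'(a)\cdot c=f(a,c)$ whenever the right side is defined. For a computable unary $h$, apply this to $f(a,c)\simeq h(c)$. The element $\hat h=f'(0)\in A_\#$ is then as required.

Consequently every total computable binary $f$ satisfies
$$\widehat{f'}\cdot a\cdot b=f'(a)\cdot b=f(a,b).$$
Taking $f(a,b)=a$ gives $\mathsf k$. Taking $f=S$ gives $\mathsf s$, by (3.3). ∎

Each function $c\mapsto e\cdot c$ with $e\in A_\#$ is computable, and by Lemma 4 every computable unary function is a restriction of one of these. So the right side of (3.2) is exactly the order of the relative realizability tripos of $(A,\cdot,A_\#)$.

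Thus $\alpha\mapsto[\alpha]$ preserves and reflects the order. It commutes with reindexing, and it is essentially surjective by (c). It is therefore an equivalence. ∎

## 4. Proof that (1) implies (2)

Condition (2) is invariant under equivalence, so let $P$ be the tripos of a relative PCA. We have
$$(\exists_v\beta)(j)=\bigcup_{v(k)=j}\beta(k),$$
since with this formula $\exists_v\beta\le\alpha$ and $\beta\le v^*\alpha$ have the same realizers. For $x:I\to A$, write $\{x\}$ for the *singleton predicate* $i\mapsto\{x(i)\}$.

*Enough primes.* Singleton predicates are closed under reindexing. If $e$ realizes $\{x\}\le\exists_v\beta$, choose $w(j)\in v^{-1}(j)$ with $e\,x(j)\in\beta(w(j))$. Then $e$ realizes $\{x\}\le w^*\beta$. So singleton predicates are prime. There are enough of them because $\alpha=\exists_p\{q\}$, where $p,q$ are the projections of $\Sigma\alpha$.

*Genericity.* If $\alpha=\exists_p\{q\}$ is prime, then $\alpha\le\{qw\}$ for some section $w$ of $p$. The reverse inequality is realized by $\mathsf{skk}$. So every prime is isomorphic to a singleton predicate, and $\{\mathrm{id}_A\}$ is generic in $\mathrm{prim}(P)$.

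*Discreteness.* If $u$ is surjective and $e$ realizes $u^*\{x\}\le\{y\}$, then $y$ factors through $u$ by $j\mapsto e\,x(j)$.

*Finite meets.* The constant predicate $\{\mathsf k\}$ is a top element, with realizer $\mathsf{kk}$. The usual pairing combinators $\mathsf p,\mathsf p_0,\mathsf p_1$ satisfy $\mathsf p_0(\mathsf pab)=a$ and $\mathsf p_1(\mathsf pab)=b$ [9, §1.1]. They are built from $\mathsf k$ and $\mathsf s$, so they lie in $A_\#$. Thus $\{\mathsf pxy\}$ lies below $\{x\}$ and $\{y\}$. If $e$ and $e'$ realize $\xi\le\{x\}$ and $\xi\le\{y\}$, then $\mathsf s(\mathsf s(\mathsf{kp})e)e'$ realizes $\xi\le\{\mathsf pxy\}$. These meets are given pointwise, so reindexing preserves them.

This completes the proof of Theorem 1. ∎

**Remark.** This section uses only the weak axioms. Applying Section 3 to the tripos of a weak relative PCA, with $\delta=\{\mathrm{id}_A\}$, therefore gives a relative PCA on the same set with the same tripos. So the relative form of the Faber–van Oosten theorem used in [4] follows from the proof.

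## 5. The relational completeness criterion

This section is independent of Theorem 1. It proves the other characterization in [4], again by passing through a universal relation with constant indices.

A *uniform preorder* $(A,R)$ is a set $A$ with a set $R$ of binary relations that contains the identity and is closed under composition and subsets. It orders each $A^I$: we put $x\le y$ if $\{(x(i),y(i)):i\in I\}\in R$. It is *cartesian* if this indexed preorder has finite meets. These are then given pointwise by an element $\top\in A$ and an operation $\wedge:A^2\to A$, namely the top element over $1$ and the meet of the two projections.

Its existential completion $D$ has fibres $(\mathcal PA)^I$. Here $\alpha\le\beta$ if some realizer $r\in R$ relates, for every $i$, each $a\in\alpha(i)$ to some $b\in\beta(i)$. The identity of $\mathcal PA$ is a generic predicate.

If $(A,R)$ is cartesian, then $D$ has finite meets, given by $\{\top\}$ and $i\mapsto\{a\wedge b:a\in\alpha(i),\,b\in\beta(i)\}$. Indeed, $R$ contains the relations $\{(a,\top)\}$, $\{(a\wedge b,a)\}$ and $\{(a\wedge b,b)\}$, where $a,b$ range over $A$. For $r,r'\in R$ it also contains $\{(c,a\wedge b):(c,a)\in r,\ (c,b)\in r'\}$.

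**Theorem 2.** *For a cartesian uniform preorder the following are equivalent.*

1. *$D$ is a tripos.*
2. *There is $U\in R$ such that for every $r\in R$, some element $e\ge\top$ satisfies $(e\wedge x,y)\in U$ for all $(x,y)\in r$.*
3. *(Relational completeness.) There is $V\in R$ such that for every $r\in R$, some total function $\tilde r\in R$ satisfies $(\tilde r(a)\wedge b,c)\in V$ whenever $(a\wedge b,c)\in r$.*

The equivalence of (1) and (3) is [4, Theorem 6.5], and the last step below is Frey's.

*Proof.* (1)⇒(2). Let $J=\{(r,x,y):(x,y)\in r\in R\}$, with projection $u:J\to R$. Put $\theta=\forall_u(\{x\}\Rightarrow\{y\})$, and let $U$ realize $u^*\theta\wedge\{x\}\le\{y\}$. Then $(e\wedge x,y)\in U$ whenever $e\in\theta(r)$ and $(x,y)\in r$. On the fibre $u^{-1}(r)$ we have $\{x\}\le\{y\}$, so Beck–Chevalley gives $\{\top\}\le\theta(r)$ in $D(1)$. Thus $\theta(r)$ contains some $e\ge\top$.

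(2)⇒(3). Let $V$ be the relation $\{((e\wedge a)\wedge b,\;e\wedge(a\wedge b)):e,a,b\in A\}\in R$ followed by $U$. Given $r$, take $e$ as in (2) and put $\tilde r(a)=e\wedge a$. This function is in $R$ because $e\ge\top$, and it has the required property by the definition of $V$.

(3)⇒(1). For $u:J\to I$ and $\alpha,\beta\in D(J)$, put
$$\Pi(i)=\{a:\ \forall j\in u^{-1}(i)\ \forall b\in\alpha(j)\ \exists c\in\beta(j).\ (a\wedge b,c)\in V\}.$$
Then $V$ realizes $u^*\Pi\wedge\alpha\le\beta$. If $r$ realizes $u^*\xi\wedge\alpha\le\beta$, then $\tilde r$ realizes $\xi\le\Pi$. Taking $u=\mathrm{id}$ gives implication, and taking $\alpha=\{\top\}$ gives $\forall_u$. The formula is computed fibre by fibre, so it commutes with pullback. ∎
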